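\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{The black--disk limit in high--energy $ep$ and $pp$ scattering:\\
a proof at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leading--twist estimates indicate that small color dipoles scatter from the
proton close to the ``black--disk limit'' (BDL) at high energies, but they
cannot follow the amplitude into that regime. We prove that the limit is
attained under leading--logarithmic JIMWLK evolution for every $N_c\ge3$, with
full impact parameter dependence and with no large--$N_c$ or Gaussian
approximation. The initial gluon field is only required to be non-vanishing and
color--transparent. The profile function of dipoles in any color
representation, averaged over any fixed range of sizes and impact parameters,
then tends to unity outside a set of rapidities of zero density. The proof uses
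a family of moments of the dipole amplitude whose averages can only increase
with rapidity, and an exact bound on their color fluctuations. We derive
consequences for diffractive $ep$ scattering and for leading partons in central
$pp$ collisions.
\end{abstract}

\section{Introduction}

The gluon density in the proton grows with energy, and even a small color
dipole is eventually expected to be absorbed with probability one. Strikman and
Weiss \cite{SW}, reviewing work with Frankfurt \cite{FSW}, estimated where this
happens. They combined the leading--twist dipole cross section, the DGLAP gluon
density and the measured transverse distribution of gluons. The resulting
profile function comes close to unity, the black--disk limit (BDL), at the edge
of the HERA range and in central collisions at the LHC. As they point out, the
formula holds only while the amplitude is small. It cannot tell whether the
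amplitude goes on to unity or levels off at a ``gray'' value. The latter would
happen if a finite fraction of the proton's area, or of its color
configurations, stayed transparent. Eikonal models \cite{KT} exclude this by
construction.

The question thus concerns the non-linear Balitsky--JIMWLK evolution
\cite{Bal,JIMWLK,Weigert}, which contains the double--logarithmic DGLAP growth
as its small--dipole limit. For its mean--field version, the BK equation
\cite{Bal,Kov}, the approach to the BDL is well understood \cite{LT,MT,GBS}. At
finite $N_c$, Weigert \cite{Weigert} identified the Haar measure as a fixed
point and argued from the positivity of the Fokker--Planck operator that it is
attractive. This does not settle the matter. The vacuum is also stationary, as
are its mixtures with the Haar measure, and a color--transparent initial
ensemble has no density with respect to the Haar measure. Further evidence
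comes from lattice solutions \cite{RW,AST} and from the Gaussian approximation
\cite{IT}. The latter is now known to fail for the fluctuations of the dipole
amplitude in the weak--scattering regime \cite{LTr}. The Lyapunov instability
of the regulated evolution has also been studied recently \cite{Abir}. We know
of no earlier proof that the BDL is reached at finite $N_c$.

Here we give such a proof, which confirms the picture of Ref.~\cite{Weigert}.
We first find quantities that increase with rapidity on average, and bound
their rate of increase from below. We then show that color fluctuations cannot
extinguish the gluon field if $N_c\ge3$. Finally, a field that stayed weak,
sparse or gray would make these quantities grow faster than the BFKL equation
allows. Only the black disk remains.

\section{Dipole picture beyond leading twist}
\label{sec:dipole}

Let $U_x$ be the Wilson line at transverse position $x$, in a non-trivial
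irreducible representation $R$ of $SU(N)$, $N\equiv N_c$, of dimension $d_R$.
We write $R=F$ for quarks and $R=A$ for gluons. The dipole $S$--matrix and
profile function are
\begin{equation}
S^R_{xy}=\mathrm{tr}(U_xU_y^\dagger)/d_R,\qquad
\Gamma^R_{xy}(Y)=1-\langle S^R_{xy}\rangle_Y ,\qquad Y=\ln(x_0/x_B).
\end{equation}
For $d_R\times d_R$ matrices we use the scalar product
$(w,w')=\mathrm{Re\,tr}(w^\dagger w')/d_R$. Then $|U_x|=1$ and
$n_{xy}\equiv1-\mathrm{Re}\,S_{xy}=|U_x-U_y|^2/2$. We define the antisymmetric
operators
\begin{equation}
\Pi^a_Uw=\frac{i}{\sqrt N}\,[T^a,wU^\dagger]\,U,\qquad
\Pi_z\equiv\Pi_{U_z},\qquad \Pi_UU=0 .
\end{equation}
A sum over $a$ is understood in $(\Pi w,\Pi w')$ and $|\Pi w|^2$. In the
variable $t=\alpha_sNY/\pi$, the Langevin form of the JIMWLK equation
\cite{BIW,LM} gives
\begin{equation}
dn_{xy}=\frac{dt}{2\pi}\int d^2z\,\mathcal M_{xyz}\,(\Pi_zU_x,\Pi_zU_y)
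-\frac1{\sqrt\pi}\int d^2z\,(K^i_{xz}-K^i_{yz})\,(\Pi^a_zU_x,U_y)\,dB^{ia}_z .
\label{langevin}
\end{equation}
Here $K_{xz}=(x-z)/|x-z|^2$,
$\mathcal M_{xyz}=|x-y|^2/(|x-z|^2|y-z|^2)$, and $dB$ is unit white noise in
the It\^o sense. For quarks the Fierz identity gives
\begin{equation}
(\Pi_Uw,\Pi_Uw')=(w_\perp,w'_\perp),
\label{fierz}
\end{equation}
where $w_\perp$ is the part of $w$ orthogonal to $\mathbb CU$. The drift in
Eq.~(\ref{langevin}) then contains $\mathrm{Re}(S_{xy}-S_{xz}S_{zy})$, as in
the Balitsky equation.

Equation~(\ref{langevin}) is M\"obius invariant. As Gubser \cite{Gubser} did
for the BK equation, we map the transverse plane stereographically to the unit
sphere. From now on $|x-y|$ is the chordal distance, $\int_x$ is the uniform
average over the sphere, and $\|\cdot\|$ is the corresponding $L^2$ norm. A
choice of center and scale of the projection will be called a \emph{frame}. By
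changing the frame one can magnify any region of the proton.

\paragraph{Assumptions.} For $0<\gamma<1$ let
\begin{equation}
G^R_\gamma=\int_{xy}\frac{n^R_{xy}}{|x-y|^{2+2\gamma}} .
\end{equation}
These are fractional transverse momentum moments of the gluon distribution in a
single color configuration. We assume that at $Y=0$
\begin{equation}
\langle G^F_{\gamma_0}\rangle<\infty\ \ \text{for some }\gamma_0>\tfrac12,
\qquad G^F_{\gamma_0}>0\ \ \text{with probability one}.
\label{initial}
\end{equation}
Neither condition depends on the frame. The first is a weak form of color
transparency: the leading--twist behavior $\Gamma\propto|x-y|^2$, up to
logarithms, allows any $\gamma_0<1$. The second says that the target is not the
vacuum. As is customary, we take the existence of the continuum evolution for
granted. Our statements hold for every solution in which $G^F_{\gamma_0}$
remains finite and Eq.~(\ref{langevin}) holds after integration with weights no
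more singular than the one in $G_{\gamma_0}$.

\paragraph{Result.} \emph{Let $N\ge3$ and assume Eq.~(\ref{initial}). For every
non-trivial irreducible $R$ and every integrable weight $W(x,y)$,}
\begin{equation}
\lim_{Y\to\infty}\frac1Y\int_0^YdY'\,
\Big\langle\Big|\int_{xy}W(x,y)\,S^R_{xy}\Big|\Big\rangle_{Y'}=0 .
\label{result}
\end{equation}
The integrand is non-negative, and it suffices to consider countably many $R$
and $W$. There is therefore a single set of rapidities of zero density outside
of which, as $Y\to\infty$,
\begin{equation}
\int_{xy}W\,\Gamma^R_{xy}(Y)\;\longrightarrow\;\int_{xy}W .
\label{bdl}
\end{equation}
The weight may select an arbitrarily narrow range of dipole sizes and impact
parameters. Since the modulus in Eq.~(\ref{result}) stands inside the average,
no cancellation between color configurations is involved.

Below, $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend
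only on $N$, $R$ and the exponents $\gamma$. They never depend on the field,
the frame or the rapidity.

\section{Transverse spatial structure of the gluon field}
\label{sec:structure}

\paragraph{Monotone moments.} For a symmetric kernel $g$ let
$E[g]=\int_{xy}g(x,y)\,n_{xy}/|x-y|^2$. For given $z$, let
$\xi_x\in\mathbb R^2$ be the stereographic coordinate of $x$ with $z$ sent to
infinity, $|\xi_x|=\cot(\theta_{xz}/2)$. On the sphere $\int d^2z$ becomes
$4\pi\int_z$ and $K_{xz}-K_{yz}$ becomes $(\xi_x-\xi_y)/2$, so that
$\mathcal M=|\xi_x-\xi_y|^2/4$. Equation~(\ref{langevin}) gives
$dE=D\,dt+dM$, where $M$ is a local martingale with $(dM)^2=V\,dt$ and
\begin{align}
D[g]&=2\int_z\int_{xy}g(x,y)\,(X_x,X_y),&
X_x&=\frac{\Pi_zU_x}{|x-z|^2},\label{D}\\
V[g]&=\int_z\sum_a|Q^a_z|^2,&
Q^a_z&=\int_{xy}\frac{g(x,y)}{|x-y|^2}\,(\xi_x-\xi_y)\,(\Pi^a_zU_x,U_y).
\label{V}
\end{align}
The weight $1/|x-y|^2$ has canceled the numerator of the dipole kernel, and the
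remainder factorizes. Thus \emph{$D[g]\ge0$ for every configuration whenever
$g$ is positive definite}. This is a positivity property of the rate of change
of the amplitude, and differs from the Fourier positivity of the amplitude
itself \cite{GP}.

We use the Gaussians $g_\lambda=e^{-\lambda|x-y|^2}$, $\lambda\ge0$, and write
$E_\lambda$, $D_\lambda$ for the corresponding quantities. The moment
$G_\gamma$ belongs to
$g=|x-y|^{-2\gamma}\propto\int_0^\infty d\lambda\,\lambda^{\gamma-1}g_\lambda$.
We denote its drift and variance by $D_{(\gamma)}$ and $V_{(\gamma)}$.

Let $p_\ell$ be the squared norm of the component of $U_x$ with angular
momentum $\ell$ on the sphere, so that $\sum_{\ell\ge0}p_\ell=1$. For
rotationally invariant $g$ one has
$E[g]=\sum_\ell p_\ell\int_xg\,(1-P_\ell)/|x-y|^2$, with $P_\ell$ the Legendre
polynomial. Hence
\begin{equation}
E_0\asymp\sum_\ell L_\ell\,p_\ell,\qquad L_\ell\equiv\ln(1+\ell),\qquad
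G_\gamma\asymp\sum_\ell\ell^{2\gamma}p_\ell .
\label{spectral}
\end{equation}
We also need the smeared field and the average opacity for gluons,
\begin{equation}
m_\lambda(y)=\int_xk_\lambda(x,y)\,U_x,\qquad
v_\lambda(y)=1-|m^A_\lambda(y)|^2,\qquad
v\equiv v_0=\int_{xy}n^A_{xy}=\sum_{\ell\ge1}p^A_\ell .
\end{equation}
Here $k_\lambda=g_\lambda/Z_\lambda$ and
$Z_\lambda=\int_xg_\lambda=(1-e^{-4\lambda})/(4\lambda)$. Smearing multiplies
the $\ell$--th component by a number $\kappa_\ell(\lambda)$, which vanishes as
$\ell\to\infty$. From $1-P_\ell\le\ell(\ell+1)|x-y|^2/4$ one finds
$0\le1-\kappa_\ell\le\ell(\ell+1)/(4\lambda)$.

\paragraph{A group inequality.} For all $U,U'$ in the representation $R$ and
all matrices $w$,
\begin{equation}
|\Pi_Uw|^2+|\Pi_{U'}w|^2\;\gtrsim\;n^A(U,U')\,|w|^2 .
\label{group}
\end{equation}
Indeed, by Schur's lemma $|\Pi_Uw|$ is comparable to the distance of $w$ from
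the line $\mathbb CU$. The squared distances from $\mathbb CU$ and
$\mathbb CU'$ add up to at least $(1-|S^R(U,U')|)\,|w|^2$. The functions
$1-|S^R|$ and $n^A$ both vanish only when $UU'^\dagger$ is central, and both
have non-degenerate minima there. They are therefore comparable.

\paragraph{Lower bounds on the drift.} The Schwarz inequality for the form
$\int_{xy}g_\lambda(X_x,X_y)$, with $g_\lambda(z,z)=1$, gives
\begin{equation}
\|\Psi_\lambda\|^2\le\tfrac12D_\lambda,\qquad
\Psi_\lambda(z)\equiv\int_xg_\lambda(x,z)\,X_x .
\label{psi}
\end{equation}
Applied to $y$--derivatives of the Gaussian in $\mathbb R^3$, it gives
$|\int_x\phi\,X_x|^2\lesssim\int_{xx'}g_\lambda(X_x,X_{x'})$ whenever $\phi$ is
$g_\lambda(x,y)$ times a polynomial in $\sqrt\lambda\,(x-y)$ of degree at most
three with bounded coefficients. For $\lambda\ge1$ take
$\phi=|x-z|^2k_\lambda(x,y)$ and
$\phi=|x-z|^2\lambda^{-1/2}\nabla_yk_\lambda(x,y)$. Writing
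$x-z=(x-y)+(y-z)$, one sees that both have this form, with coefficients
$\lesssim1+\lambda|y-z|^2$. Averaging over $y$ and $z$ with the weight
$k_\lambda(y,z)$ we obtain
\begin{equation}
D_\lambda\gtrsim\int_{yz}k_\lambda(y,z)
\Big(|\Pi_zm_\lambda(y)|^2+\frac{|\Pi_z\nabla m_\lambda(y)|^2}{\lambda}\Big)
\gtrsim\int_yv_\lambda
\Big(|m_\lambda|^2+\frac{|\nabla m_\lambda|^2}{\lambda}\Big).
\label{local}
\end{equation}
The second step is Eq.~(\ref{group}), averaged over two points $z,z'$, each
with the weight $k_\lambda(y,\cdot)$.

In the rest of this section $R=A$. Then $v_\lambda$ is the local variance of
$U$, so that $|\nabla m_\lambda|^2/\lambda\lesssim v_\lambda$. At each point
either $|m_\lambda|^2\ge1/2$ or $v_\lambda\ge1/2$. In both cases the last
integrand in Eq.~(\ref{local}) is $\gtrsim|\nabla m_\lambda|^2/\lambda$. Hence
\begin{equation}
D^A_\lambda\gtrsim\sum_{\ell(\ell+1)\le\lambda}
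\frac{\ell(\ell+1)}{\lambda}\,p^A_\ell ,
\qquad\text{and so}\qquad D^A_{(\gamma)}\gtrsim G^A_\gamma .
\label{coercive}
\end{equation}

\paragraph{Nearly transparent targets.} A stronger bound holds when $v$ is
small, even if the field contains small black spots. There is a constant
$\eta_0>0$ such that, for $\Lambda\ge2$,
\begin{equation}
\Lambda^2v\le\eta_0\quad\Longrightarrow\quad
D^A_0+D^A_\Lambda\gtrsim\sum_\ell\min(L_\ell,\ln\Lambda)^2\,p^A_\ell .
\label{sparse}
\end{equation}
To prove this, let $\rho=(1-g_\Lambda(x,z))/|x-z|^2\le\Lambda$,
$\bar\rho=\int_x\rho$, and $\bar m(z)=\int_x\rho\,U_x/\bar\rho$. Then
$\Psi_0-\Psi_\Lambda=\bar\rho\,\Pi_z\bar m$. Choose a group element $U_*$ with
$\|U-U_*\|^2\le2v$, which is possible because $\int_{xy}|U_x-U_y|^2=2v$. The
component of $U_x-U_*$ normal to the group manifold at $U_*$ is
$O(|U_x-U_*|^2)$. Averaging over $x$, we find a group element $U'(z)$ with
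\[
|\bar m-U'|\lesssim e(z)\equiv\int_x\rho\,|U_x-U_*|^2/\bar\rho .
\]
Since $e\le2\Lambda v/\bar\rho$ and $\int_ze\le2v$, we have
$\bar\rho\|e\|\le2\Lambda v$. Equation~(\ref{group}) with $w=U'$ gives
$|\Pi_zU'|\gtrsim|U_z-U'|$, and therefore
\[
\|\Psi_0-\Psi_\Lambda\|\ge c\,\bar\rho\,\|U-\bar m\|-C\Lambda v .
\]
Now $\bar\rho^2\|U-\bar m\|^2=\sum\rho_\ell^2p_\ell$ with
$\rho_\ell=\int_x\rho\,(1-P_\ell)$. One has
$\rho_\ell\gtrsim\min(L_\ell,\ln\Lambda)$, because $\rho\gtrsim1$ everywhere
and $\rho\,(1-P_\ell)\gtrsim|x-z|^{-2}$ for
$\max(C/\ell,\Lambda^{-1/2})\le|x-z|\le1$. In particular the first term is
$\gtrsim\sqrt v$, and it absorbs $C\Lambda v\le C\sqrt{\eta_0v}$ for small
$\eta_0$. With Eq.~(\ref{psi}) this proves Eq.~(\ref{sparse}).

\section{Growth of the gluon density at finite $N_c$}
\label{sec:growth}

\paragraph{Drift and noise.} We twice use the following consequence of
standard stochastic calculus \cite{RY}. Let $E\ge0$ obey $dE=D\,dt+dM$, with
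\begin{equation}
V\le C(1+E)^\theta D,\qquad0\le\theta<1,
\label{transient}
\end{equation}
and let $I_t=\int_0^tD\,dt'$.

(a) The function
$s(E)=\int_0^Edu\,\exp[-(2/C)\int_0^udu'\,(1+u')^{-\theta}]$ is bounded and
increasing. By It\^o's formula $s(E_t)$ is a submartingale. Hence $E_t$ has a
limit in $[0,\infty]$. Given the history up to $t$, this limit is non-zero with
probability at least $s(E_t)/s(\infty)$.

(b) Almost surely, either $I_\infty<\infty$ and $E_t$ has a finite limit, or
$I_\infty=\infty$ and $E_t/I_t\to1$. Indeed, let
$M^*_t=\sup_{t'\le t}|M_{t'}|$. Since $M$ is a time--changed Brownian motion,
$M^*_t=O((1+\int_0^tV)^{1/2+\epsilon})$. By Eq.~(\ref{transient}),
$\int_0^tV=O((1+I_t+M^*_t)^{1+\theta})$. Together these give
$M^*_t=O((1+I_t)^{\theta'})$ with $\theta'<1$.

For the moments $G_\gamma$ we have, in every representation,
\begin{equation}
V_{(\gamma)}\lesssim G_\gamma .
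\label{VG}
\end{equation}
Antisymmetry gives $|(\Pi^a_zU_x,U_y)|\lesssim|U_x-U_y|$. With
$\alpha=\min(|x-z|,|y-z|)^{-1-\gamma}$, the Schwarz inequality bounds
$|Q_z|^2$ by a constant times
\[
\int_{xy}\frac{\alpha\,n_{xy}}{|x-y|^{2+2\gamma}}\;
\int_{xy}\frac{\alpha^{-1}}{|x-y|^{2\gamma}|x-z|^2|y-z|^2}.
\]
The second factor is $\lesssim\int_x|x-z|^{-1-\gamma}<\infty$, and
$\int_z\alpha\lesssim1$. This proves Eq.~(\ref{VG}).

\paragraph{Comparison with BFKL evolution.} For functions $u_{xz}$ consider the
Hilbert seminorm
\begin{equation}
\|u\|_*^2=2\int_{xyz}\frac{(u_{xz},u_{yz})}{|x-y|^{2\gamma}|x-z|^2|y-z|^2}
\;\lesssim\;\int_{xz}\frac{|u_{xz}|^2}{|x-z|^{2+2\gamma}} .
\label{hardy}
\end{equation}
The bound is Schur's test for the kernel
$|x-z|^{\gamma-1}|x-y|^{-2\gamma}|y-z|^{\gamma-1}$, with test function
$1/|y-z|$. The exact drift is $D_{(\gamma)}=\|\Pi_z(U_x-U_z)\|_*^2$. The BFKL
drift is $D_{\rm lin}=\|U_x-U_z\|_*^2$, since
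$(U_x-U_z,U_y-U_z)=n_{xz}+n_{zy}-n_{xy}$. Renaming the integration variables,
with a cutoff symmetric in the three points, gives
\[
D_{\rm lin}=\int_{xy}\frac{n_{xy}}{r^{2+2\gamma}}\;
2\int_z\mathcal M_{xyz}\,
\frac{|x-z|^{2-2\gamma}+|z-y|^{2-2\gamma}-r^{2-2\gamma}}{r^{2-2\gamma}},
\qquad r=|x-y| .
\]
The factor $2\int_z\ldots$ converges absolutely and is bounded. For $r\to0$ it
tends to the planar BFKL eigenvalue
$\chi(1-\gamma)=\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Thus for
every $\epsilon>0$
\begin{equation}
|D_{\rm lin}-\chi(\gamma)\,G_\gamma|\le\epsilon\,G_\gamma+C_\epsilon .
\label{bfkl}
\end{equation}

The ratio $\chi(\gamma)/\gamma$ is familiar from the theory of the saturation
scale \cite{MT}. It is decreasing near $\gamma=1/2$, because $\chi'(1/2)=0$. We
can therefore fix exponents with
\begin{equation}
\tfrac12<\gamma_1<\gamma_2\le\gamma_0,\qquad
\chi(\gamma_1)/\gamma_1>\chi(\gamma_2)/\gamma_2 .
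\label{window}
\end{equation}
For quarks Eq.~(\ref{fierz}) gives $D_{(\gamma)}\le D_{\rm lin}$. We combine
Eq.~(\ref{bfkl}) with Gronwall's inequality, and then use Doob's inequality and
the Borel--Cantelli lemma. Since $n^R\lesssim n^F$, we obtain for all $R$
\begin{equation}
\langle G^R_{\gamma_2}\rangle=O\big(e^{(\chi(\gamma_2)+\epsilon)t}\big),\qquad
\limsup_{t\to\infty}\frac{\ln G^R_{\gamma_2}}{t}\le\chi(\gamma_2)
\quad\text{almost surely}.
\label{speed}
\end{equation}

The BFKL rate is also a lower bound if the field is weak everywhere. Let
$\beta$ be the supremum of $v$ over all frames. For every $\epsilon>0$,
\begin{equation}
\beta\ \text{sufficiently small}\quad\Longrightarrow\quad
D^A_{(\gamma)}\ge(\chi(\gamma)-\epsilon)\,G^A_\gamma-C_\epsilon .
\label{dilute}
\end{equation}
To see this, note that $\Pi_z$ is an isometry on the tangent space of the group
at $U_z$, and that the normal component of $U_x-U_z$ is $O(n_{xz})$. By
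Eq.~(\ref{hardy}),
\[
|D_{(\gamma)}^{1/2}-D_{\rm lin}^{1/2}|^2\lesssim
\mathcal N\equiv\int_{xz}\frac{n_{xz}^2}{|x-z|^{2+2\gamma}} .
\]
It remains to show that $\mathcal N/G_\gamma\to0$ as $\beta\to0$, which is an
interpolation inequality of Gagliardo--Nirenberg type. Let $a_r(x)$ be the mean
of $U$ over the cap of radius $r$ around $x$. The variance of $U$ on any cap is
$\lesssim\beta$. For $r=|x-z|$ and $0<\zeta<1$ this gives
$|a_{\zeta r}(x)-a_{\zeta r}(z)|\lesssim\sqrt\beta/\zeta$. If
$\sqrt\beta\ll\zeta\delta$, then $|U_x-U_z|>\delta$ requires
$|U-a_{\zeta r}|>\delta/3$ at $x$ or at $z$. Using
$\|U-a_r\|^2\lesssim r^{-2}\int_{|x-y|<r}n_{xy}$, we find
\[
\mathcal N\lesssim\delta^2G_\gamma+
\delta^{-2}\int_0^2\frac{dr}{r^{1+2\gamma}}\,\|U-a_{\zeta r}\|^2
\lesssim(\delta^2+\delta^{-2}\zeta^{2\gamma})\,G_\gamma .
\]
Choosing $\delta$, $\zeta$ and $\beta$ small, in this order, proves
Eq.~(\ref{dilute}).

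\paragraph{Color fluctuations cannot extinguish the field.} In a weak field the
noise is multiplicative and of the same order as the drift. Growth of
$\langle G_\gamma\rangle$ would then be compatible with the decay of
$G_\gamma$ in almost every configuration. Excluding this requires a bound with
an explicit constant. We show that for arbitrary fields
\begin{equation}
V^F_{(\gamma)}\;\le\;\frac{2(1+\gamma)}{N\gamma}\;G^F_\gamma\,D^F_{(\gamma)} .
\label{noise}
\end{equation}

Fix $z$ and set $f=hU$ with $h=(1+\xi^2)^{\gamma-1}$. In the coordinate $\xi$,
the measure $\int_{xy}|x-y|^{-2-2\gamma}$ becomes
$c\int d^2\xi\,d^2\xi'\,h\,h'\,|\xi-\xi'|^{-2-2\gamma}$. Let
\[
\omega(k)=c\int d^2r\,\frac{1-\cos k\!\cdot\!r}{|r|^{2+2\gamma}}
\propto|k|^{2\gamma},\qquad\text{so that}\qquad
|\nabla\omega|^2=\omega\,\nabla^2\omega .
\]
Let $\hat f$ be the unitary Fourier transform, $\langle\cdot|\cdot\rangle$ the
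Hermitian product whose real part is $(\cdot,\cdot)$, and $D_z$ the integrand
of $\int_z$ in Eq.~(\ref{D}), including the factor 2. Then
\begin{equation}
D_z=\frac12\int d^2k\;\nabla^2\omega\;|\Pi_z\hat f|^2,\qquad
Q^a_z=\pm i\int d^2k\;\nabla\omega\;\langle\Pi^a_z\hat f|\hat f\rangle .
\label{fourier}
\end{equation}
We use the known spectrum of the fractional Laplacian transplanted to the
sphere \cite{Beckner},
\begin{equation}
\int d^2k\;\omega\,|\hat f|^2=\sum_\ell\omega_\ell\,p_\ell,\qquad
G_\gamma=\sum_\ell(\omega_\ell-\omega_0)\,p_\ell,\qquad
\frac{\omega_{\ell+1}}{\omega_\ell}=\frac{\ell+1+\gamma}{\ell+1-\gamma}.
\label{conformal}
\end{equation}
For almost every $z$ both $D_z$ and $\int\omega|\hat f|^2$ are finite. The
integral for $Q_z$ then converges absolutely, and Eq.~(\ref{fourier}) follows
from Parseval's formula by smoothly truncating the kernel.

Expand $\hat f=\sum_jf_j(|k|)\,e^{ij\varphi}$ in azimuthal modes. The modes
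with $j\ne0$ contain only $\ell\ge1$, so that
\begin{equation}
\int d^2k\;\omega\sum_{j\ne0}|f_j|^2
\le\frac{\omega_1}{\omega_1-\omega_0}\,G_\gamma
=\frac{1+\gamma}{2\gamma}\,G_\gamma .
\label{gap}
\end{equation}
For the color sum we use the B\"ottcher--Wenzel inequality \cite{BW}, which
states that $\|[u,w]\|_{\rm HS}^2\le2\|u\|_{\rm HS}^2\|w\|_{\rm HS}^2$ for
complex square matrices. Taking $U=1$ without loss of generality and using
Eq.~(\ref{fierz}),
\begin{equation}
\sum_a|\langle u|\Pi^aw\rangle|^2
=\frac{\|[w_\perp,u^\dagger]\|_{\rm HS}^2}{2N^3}
\le\frac1N\,|u|^2\,|\Pi w|^2 .
\label{color}
\end{equation}
The vector $Q^a_z$ is real, so its length equals
$|Q^a_{z,1}+iQ^a_{z,2}|$. This combination couples only neighboring modes. In
each pair we let $\Pi$ act on the mode with the smaller $|j|$, which gives
\[
\Big(\sum_a|Q^a_z|^2\Big)^{1/2}\le\frac1{\sqrt N}\int d^2k\;|\nabla\omega|
\sum_{j\ne0}|f_j|\;|\Pi_zf_{j-{\rm sgn}\,j}| .
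\]
Each $\Pi_zf_j$ occurs at most twice. The Schwarz inequality and
Eqs.~(\ref{fourier}) and (\ref{gap}) then give
$\sum_a|Q^a_z|^2\le\frac1N\cdot\frac{1+\gamma}{2\gamma}G_\gamma\cdot4D_z$.
Integration over $z$ proves Eq.~(\ref{noise}).

By It\^o's formula, Eq.~(\ref{noise}) makes $(G^F_\gamma)^{-\nu}$ a
non-negative local supermartingale for $\nu=N\gamma/(1+\gamma)-1$. This
exponent is positive for $N\ge3$ and $1/2<\gamma\le\gamma_0$; it is only here
that $N\ge3$ is needed. The maximal inequality gives
\begin{equation}
{\rm Prob}\Big[\inf_tG^F_\gamma(t)\le\epsilon\,G^F_\gamma(0)\Big]
\le\epsilon^{\nu}.
\label{survive}
\end{equation}

The adjoint moment also stays away from zero, because
$G^F_\gamma\lesssim G^A_\gamma$ whenever $\gamma>1/2$ and $G^F_\gamma<\infty$.
This is the lifting estimate of Mironescu and Van Schaftingen \cite{MVS}, whose
argument runs as follows. $G_\gamma$ is comparable to the average over great
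circles of $\int ds\,ds'\,|U_s-U_{s'}|^2/|s-s'|^{1+2\gamma}$. On almost every
circle $U^F$ is continuous. Since $U^F\mapsto U^A$ is a finite covering,
$|U^F_s-U^F_{s'}|$ is at most a constant times the oscillation of $U^A$ on the
arc $[s,s']$. The reverse oscillation inequality of Ref.~\cite{MVS} states
that, for $\gamma>1/2$, replacing the difference by the oscillation enlarges
the double integral by at most a constant factor.

\paragraph{The field cannot stay weak.} We now know that
$\inf_tG^A_{\gamma_1}>0$ almost surely. By Eqs.~(\ref{coercive}) and
(\ref{VG}), this moment obeys Eq.~(\ref{transient}) with $\theta=0$, and its
$I_t$ diverges. Hence $G^A_{\gamma_1}/I_t\to1$. Suppose that $\beta(t)\to0$.
Then Eq.~(\ref{dilute}) gives $dI/dt\ge(\chi(\gamma_1)-2\epsilon)I$ at large
$t$, so that $\liminf t^{-1}\ln G^A_{\gamma_1}\ge\chi(\gamma_1)$. On the other
hand, H\"older's inequality in Eq.~(\ref{spectral}) gives
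$G_{\gamma_1}\lesssim G_{\gamma_2}^{\gamma_1/\gamma_2}$. This contradicts
Eqs.~(\ref{window}) and (\ref{speed}). Therefore
\begin{equation}
{\rm Prob}\,[\,\beta(t)\to0\,]=0 .
\label{notweak}
\end{equation}
The argument is unchanged if a set of $t$ of measure zero is ignored in the
limit.

\section{Black--disk limit of dipole--proton scattering}
\label{sec:bdl}

Equation~(\ref{notweak}) says that the field keeps becoming strong somewhere,
possibly in ever smaller spots. We now show that it becomes black in every
fixed region. We use the adjoint moment
\begin{equation}
H=E_0^A+\int_1^\infty du\;u^{-11/10}\,E^A_{\exp u},\qquad
v/4\le E^A_0\le H\le11\,E^A_0 ,
\end{equation}
with drift $D_H$ and variance $V_H$. Integrating Eq.~(\ref{coercive}) over $u$,
and Eq.~(\ref{sparse}) over $J\le\ln\Lambda\le2J$, gives
\begin{align}
D_H&\gtrsim\sum_{\ell\ge1}L_\ell^{-11/10}\,p^A_\ell
&&\text{for all fields},\label{DH1}\\
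D_H&\gtrsim J^{-1/10}\sum_{\ell}\min(L_\ell,J)^2\,p^A_\ell
&&\text{if }J\ge1\text{ and }e^{4J}v\le\eta_0 .\label{DH2}
\end{align}
In particular, $D_H\gtrsim v$ if $v\le\eta_1\equiv e^{-4}\eta_0$.

\paragraph{The moment $H$ does not tend to zero.} The kernel $q$ that
multiplies $(\Pi_z^aU_x,U_y)$ in Eq.~(\ref{V}) now obeys
$|q|\lesssim(|x-y||x-z||y-z|)^{-1}$. We bound $V_H$ in two ways.

First, $|(\Pi^a_zU_x,U_y)|=|(\Pi^a_z(U_x-U_z),U_y-U_z)|\lesssim n_{xz}+n_{yz}$,
so that $|Q_z|\lesssim\int_xn_{xz}|x-z|^{-3/2}$. With
$n_{xz}\le|U_x-m_0|^2+|U_z-m_0|^2$, Young's inequality gives
$V_H\lesssim\int_x|U_x-m_0|^4\lesssim v$. Thus $V_H\lesssim D_H$ for
$v\le\eta_1$.

Second, a constant field does not contribute to $Q_z$, so we may replace
$(\Pi_zU_x,U_y)$ by $(\Pi_z(U_x-m_0),U_y)+(\Pi_zm_0,U_y-m_0)$. Cut $q$ off
smoothly where one of the three distances is below $\epsilon$. The discarded
part has $L^1$ norm $\lesssim\epsilon\ln(2/\epsilon)\lesssim\epsilon^{1/2}$.
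The remainder has gradient $\lesssim\epsilon^{-4}$. With Eq.~(\ref{DH1}),
\[
|Q_z|\lesssim\epsilon^{1/2}+
\epsilon^{-4}\Big(\sum_{\ell\ge1}\frac{p^A_\ell}{\ell(\ell+1)}\Big)^{1/2}
\lesssim\epsilon^{1/2}+\epsilon^{-4}D_H^{1/2}.
\]
The choice $\epsilon=D_H^{1/9}$ gives $V_H\lesssim D_H^{1/9}$; for $D_H>1$ this
follows from the first bound. H\"older's inequality and Eq.~(\ref{DH1}) give
$v^{21/10}\lesssim H^{11/10}D_H$. For $v\ge\eta_1$ we therefore have
$D_H^{-8/9}\lesssim H^{44/45}$. Altogether,
\begin{equation}
V_H\lesssim(1+H)^{44/45}D_H ,
\end{equation}
which is of the form of Eq.~(\ref{transient}).

Let $\Omega$ be the event $\lim H>0$. A change of frame multiplies the weight
in $E_0$ by a function bounded above and below, so $\Omega$ is the same in all
frames. We apply property (a) in a countable dense set of frames. The
probability of $\Omega$, given the history up to $t$, is then at least
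$s(\beta(t)/4)/s(\infty)$. By L\'evy's zero--one law \cite{RY}, this
conditional probability tends to zero outside $\Omega$. Hence $\beta\to0$
outside $\Omega$, and Eq.~(\ref{notweak}) shows that $\Omega$ has probability
one.

\paragraph{Transparency is rare.} We claim that in every frame, almost surely,
for $\eta\le\eta_1$,
\begin{equation}
\limsup_{\tau\to\infty}\frac1\tau\,\big|\{t\le\tau:\ v(t)\le\eta\}\big|
\lesssim J_\eta^{-9/10},\qquad J_\eta\equiv\tfrac14\ln(\eta_0/\eta).
\label{rare}
\end{equation}
By property (b) we can add a constant to $I_t=\int_0^tD_H$ such that
$H/I_t\to1$, and $I_t$ is eventually bounded away from zero. By
Eq.~(\ref{speed}), the modes with $L_\ell>C_0t$, where $C_0=\chi(\gamma_2)+2$,
contribute $o(1)$ to $H$. Hence for $t$ beyond some $t_0\ge1$, and all
$J\ge1$,
\begin{equation}
I_t\lesssim J\,v+t\,v_{>J},\qquad v_{>J}\equiv\sum_{L_\ell>J}p^A_\ell .
\label{budget}
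\end{equation}
In particular $I_t\le C_1t$. Divide $[t_0,\tau]$ into the intervals
$\mathcal T_i$, $i=0,1,\ldots$, on which
$2^{-i-1}<I_t/(C_1\tau)\le2^{-i}$. Only $i=O(\ln\tau)$ occur. Put
$J=\max(J_\eta,i/20)$, and take $\tau$ so large that $J^3\le\tau$ for all these
$i$. Then
\begin{equation}
D_H\gtrsim2^{-i}J^{19/10}\qquad
\text{for }t\in\mathcal T_i\text{ with }v\le\eta .
\label{level}
\end{equation}
There are two cases.
\begin{itemize}
\item If $e^{4J}v>\eta_0$, then $J=i/20$ and
$D_H\gtrsim v>\eta_0e^{-i/5}\gtrsim2^{-i}J^2$.
\item If $e^{4J}v\le\eta_0$, we use Eq.~(\ref{budget}). Either
$v_{>J}\gtrsim2^{-i}$, and Eq.~(\ref{DH2}) gives the bound. Or
$Jv\gtrsim2^{-i}\tau$, and $D_H\gtrsim v\gtrsim2^{-i}J^2$.
\end{itemize}
The integral of $D_H$ over $\mathcal T_i$ is at most $C_1\tau2^{-i}$. By
Eq.~(\ref{level}), the part of $\mathcal T_i$ with $v\le\eta$ has length
$\lesssim\tau\max(J_\eta,i/20)^{-19/10}$. Summing over $i$ proves
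Eq.~(\ref{rare}).

The constant in Eq.~(\ref{rare}) does not depend on the frame, so the bound is
local. Given $y$ and $\lambda\ge1$, choose the frame whose uniform measure is
concentrated within a distance $\delta/\sqrt\lambda$ of $y$. This measure has
weight $\lesssim\delta^2$ at $|x-y|>\lambda^{-1/2}$, and density
$\lesssim\delta^{-2}k_\lambda(x,y)$ elsewhere. Its opacity is therefore
$\lesssim\delta^2+\delta^{-4}v_\lambda(y)$. We take $\delta^2$ to be a small
multiple of $\eta$. Then Eq.~(\ref{rare}) also holds with the condition
$v\le\eta$ replaced by $v_\lambda(y)\le c\,\eta^3$, with constants independent
of $y$ and $\lambda$.

\paragraph{There is no gray disk.} Now let $R$ be arbitrary. From any sequence
$\tau_n\to\infty$ select a subsequence along which
$\tau_n^{-1}\int_0^{\tau_n}\langle p^R_\ell\rangle dt$ converges for all
$\ell\ge0$. Call the limits $\bar p_\ell$; they obey $\sum\bar p_\ell\le1$. For
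other quantities an overline denotes the upper limit of the same average. If
$c_\ell\to0$, then $\overline{\sum c_\ell p_\ell}=\sum c_\ell\bar p_\ell$.

Jensen's inequality in Eq.~(\ref{spectral}) gives
$E_\lambda\le E_0\lesssim\ln(2+G_{\gamma_2})$. By Eq.~(\ref{speed}),
$\langle E_\lambda\rangle$ grows at most linearly in $t$. Hence
$\overline{D_\lambda}\lesssim1$, uniformly in $\lambda$. For $K>1$ and
$\lambda\ge1$ we have
\[
\Psi_\lambda-\Psi_{K\lambda}=\Pi_z\int_\lambda^{K\lambda}d\lambda'\,
Z_{\lambda'}\,m_{\lambda'}(z),\qquad
\int_\lambda^{K\lambda}d\lambda'\,Z_{\lambda'}\asymp\ln K .
\]
Let $\tilde m$ be the corresponding normalized average of the $m_{\lambda'}$.
Equation~(\ref{psi}) gives
$\overline{\|\Pi_z\tilde m(z)\|^2}\lesssim(\ln K)^{-2}$.

As $\lambda\to\infty$ each $\kappa_\ell$ tends to one. By dominated
convergence, $\overline{\|\tilde m-m_\lambda\|^2}\to0$, and also
\[
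\overline{\int_{yz}k_\lambda(y,z)\,|m_\lambda(y)-m_\lambda(z)|^2}
=2\sum_\ell\kappa_\ell^2(1-\kappa_\ell)\,\bar p_\ell\;\to\;0 .
\]
We may thus replace $\tilde m(z)$ by $m_\lambda(y)$. Since $K$ is arbitrary,
$\overline{\int_{yz}k_\lambda|\Pi_zm_\lambda(y)|^2}\to0$. Using
Eq.~(\ref{group}) as in Eq.~(\ref{local}), we obtain
\begin{equation}
\lim_{\lambda\to\infty}\;\overline{\int_yv_\lambda(y)\,|m^R_\lambda(y)|^2}=0 .
\label{nogray}
\end{equation}
Locally, the target is therefore either transparent ($v_\lambda=0$) or black
($m_\lambda=0$). The first possibility is excluded by the local form of
Eq.~(\ref{rare}). With Fatou's lemma it gives
\[
\sum_\ell\kappa_\ell^2\,\bar p_\ell=\overline{\|m^R_\lambda\|^2}
\lesssim\eta^{-3}\;\overline{\int_yv_\lambda|m^R_\lambda|^2}+J_\eta^{-9/10}.
\]
Letting $\lambda\to\infty$ and then $\eta\to0$, we find that all $\bar p_\ell$
vanish. The sequence $\tau_n$ was arbitrary, so
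\begin{equation}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt\,\langle p^R_\ell\rangle=0
\qquad\text{for all }\ell\ge0 .
\label{final}
\end{equation}
If $W$ is a product of normalized spherical harmonics of degrees $\ell$ and
$\ell'$, then $|\int_{xy}WS_{xy}|\le(p_\ell\,p_{\ell'})^{1/2}$. Finite sums of
such products are dense in $L^1$, and $|S_{xy}|\le1$. This completes the proof
of Eq.~(\ref{result}).

\section{Black--disk limit in diffractive $ep$ scattering}

Reference~\cite{SW} reads the closeness of the probability of gluon--induced
diffraction to $1/2$ as a sign of the BDL. We can now determine the limit of
this probability at fixed dipole sizes and impact parameters. Here and below,
limits are taken outside the set of rapidities excluded in Eq.~(\ref{bdl}).

Let $W\ge0$ be the normalized distribution of the incoming dipoles. The total
cross section is proportional to $2\int W\,{\rm Re}\langle1-S\rangle$. The
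diffractive one, with the dipole left in a singlet and the proton intact or
dissociated, is proportional to $\int W\langle|1-S|^2\rangle$. The product
$R\otimes\bar R$ contains the singlet exactly once. Hence $|S^R|^2-1/d_R^2$ is
a finite linear combination of $S$--matrices in non-trivial representations,
and Eq.~(\ref{result}) applies to each of them. It follows that
\begin{equation}
\frac{\sigma_{\rm diff}}{\sigma_{\rm tot}}\;\longrightarrow\;
\frac12\Big(1+\frac1{d_R^2}\Big).
\end{equation}
For $N=3$ this is $5/9$ for $q\bar q$ dipoles and $65/128$ for $gg$ dipoles.
These are the values in the Haar ensemble of Ref.~\cite{Weigert}; what is new
is that every initial condition obeying Eq.~(\ref{initial}) leads to them.
Diffraction with an intact proton is given by $\int W|\langle1-S\rangle|^2$. By
the Schwarz inequality its share lies asymptotically between $1/2$ and the
above value, which for gluons is a window of width $1/128$.

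\section{Black--disk limit in central $pp$ scattering}

Consider a leading parton of the projectile, in the representation $R$, with a
normalized and integrable transverse wave packet $\phi$. In the eikonal
approximation, and in planar coordinates, the probability that it emerges with
transverse momentum below $k_0$ is
\[
\int_{|k|<k_0}\frac{d^2k}{(2\pi)^2}\int d^2x\,d^2y\;e^{-ik\cdot(x-y)}\,
\phi(x)\,\phi^*(y)\,\langle S^R_{xy}\rangle .
\]
The weight is integrable, so this probability tends to zero for every $k_0$.
No finite fraction of the leading partons escapes the transverse momentum
broadening predicted in Refs.~\cite{SW,FSW}. Equation~(\ref{final}) and the
density argument following it also show that matrix elements of
$U_{x_1}\otimes\dots\otimes U_{x_n}$ between fixed normalizable $n$--parton
states tend to zero in the mean. The valence quarks thus lose their coherence,
and the profile function of any fixed projectile wave function tends to unity
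at fixed impact parameter.

These results have definite limits. They concern leading--logarithmic evolution
at fixed coupling, which omits saturation in the projectile. It also omits
confinement, so that its behavior at large impact parameters is not physical
\cite{KW}. We have not removed the exceptional set of rapidities, and we obtain
no rate of convergence. For the energy at which the BDL sets in at HERA and the
LHC one must still rely on estimates such as those of Ref.~\cite{SW}.

\end{document}
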